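\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{convexitytheorem}{Convexity Theorem}
\newtheorem*{introcorollary}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\im}{\mathrm i}
\newcommand{\liea}{\mathfrak a}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liek}{\mathfrak k}
\newcommand{\lien}{\mathfrak n}
\newcommand{\liep}{\mathfrak p}
\newcommand{\lieu}{\mathfrak u}
\newcommand{\mup}{\mu_{\mathfrak p}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Convexity of gradient maps: a short proof]{A short proof of the convexity theorem for gradient maps}
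\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real reductive group $G$ act linearly on a complex projective space, and let $Y$ be a closed $G$-stable semialgebraic subset with irreducible real Zariski closure. Heinzner and Sch\"utzdeller showed that the image of $Y$ under the gradient map meets a closed Weyl chamber in a convex polytope. We prove this using linear algebra and first derivatives. The main step is to find a highest weight vector in the lowest eigenspace of a shifted Casimir operator. The set $Y$ need not be semialgebraic.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite dimensional unitary representation of a compact Lie group $U$, and let $G=K\exp\liep$ be a closed compatible subgroup of the complexification $U^\CC$. Thus $K=G\cap U$, $\liep=\lieg\cap\im\lieu$ and $\lieg=\liek\oplus\liep$. Fix a $U$-invariant inner product on $\lieu\cong\im\lieu$. The $\liep$-component of the standard momentum map on $\PP(V)$ is the gradient map $\mup\colon\PP(V)\to\liep$. It is determined by
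\begin{equation}\label{eq:gradient}
\scal{\mup([v])}{\xi}=\frac{\scal{\xi v}{v}}{\norm v^2}\qquad(\xi\in\liep).
\end{equation}
Choose a maximal abelian subspace $\liea$ of $\liep$ and a closed Weyl chamber $\liea_+$ in $\liea$. For $Y\subset\PP(V)$ put $A(Y)_+:=\mup(Y)\cap\liea_+$. The purpose of this note is to give an elementary proof of the following

\begin{convexitytheorem}
If $Y\subset\PP(V)$ is a nonempty closed $G$-stable set with irreducible real Zariski closure, then $A(Y)_+$ is a convex polytope.
\end{convexitytheorem}

\begin{introcorollary}
If $G$ is connected, then $A(\overline{G\cdot x})_+$ is a convex polytope for every $x\in\PP(V)$.
\end{introcorollary}

For semialgebraic $Y$ the theorem is the main result of Heinzner and Sch\"utzdeller \cite{HS}. Their proof relies on a slice theorem, the stratifications by orbit type and by the norm square of the gradient map, algebraicity of the real null cone, the Borel--Weil theorem and the dimension theory of semialgebraic sets. None of these is used here. From Lie theory we need only the restricted root decomposition. Their further results, on compact K\"ahler manifolds and on flag manifolds with arbitrary invariant K\"ahler forms, are neither used nor reproved. For commutative groups, simple proofs of convexity results are given in \cite{BG} and \cite{Bi}.

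We compare $A(Y)_+$ with the normalized highest weights of polynomials on the cone over $Y$. For complex varieties this method is due to Guillemin--Sternberg \cite{GSt}, Mumford \cite[Appendix]{Ne} and Brion \cite{Br}. O'Shea--Sjamaar \cite{OS} and Goldberg \cite{Go} applied it to real loci, building on the complex theorem. Lemma~\ref{lemma:maximum} and the multiplication of highest weight vectors come from this line of work; for the former see especially \cite{GSj} and \cite[Section~3]{Go}. The method has two hard steps. Sufficiently many highest weights are usually obtained from geometric invariant theory on a product with a flag manifold, and the finiteness of the set of vertices from the finite generation of an algebra of covariants.

We replace the first step by an eigenvalue estimate, Proposition~\ref{proposition:estimate}. The underlying idea, that a high tensor power of a vector concentrates near the highest weight predicted by the momentum map, is known for compact groups from quantum information theory \cite{KW,FW,BCV}. It was used in \cite{CHM} to prove convexity for the spectra of quantum marginals. Our model is the second moment bound of O'Donnell and Wright for the unitary group \cite[Theorem~1.1]{OW}. What we add is a lowest eigenspace argument, which applies directly to any compatible real group and needs no decomposition into irreducible representations. We replace the second step by showing that the nearest point map from $\liea_+$ to $A(Y)_+$ is piecewise affine. This starts from the critical point computation of Kirwan \cite{Ki} and Ness \cite{Ne}, a form of which also appears in \cite[Section~5]{HS}.

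\section{Roots and the Casimir operator}

We regard $V$ as a real vector space, with the real part of the Hermitian form as inner product. \emph{All tensor products are taken over $\RR$.} We give $\lieg$ the inner product induced from the orthogonal sum $\lieu\oplus\im\lieu$. Let $\xi\mapsto\xi^*$ be the linear map of $\lieg$ which is $-1$ on $\liek$ and $+1$ on $\liep$. Then $[\xi,\eta]^*=[\eta^*,\xi^*]$, and $\xi^*$ acts as the transpose of $\xi$ on $\lieg$ and on every $V^{\otimes n}$. Formula \eqref{eq:gradient} holds for all $\xi\in\lieg$, since both sides vanish on $\liek$.

The elements of $\liea$ act on these spaces as commuting symmetric operators, so they are simultaneously diagonalizable. In particular we have the orthogonal root decomposition $\lieg=\lieg_0\oplus\bigoplus_\alpha\lieg_\alpha$, with $\lieg_\alpha^*=\lieg_{-\alpha}$ and $\lieg_0\cap\liep=\liea$. We write $\alpha>0$ if the root $\alpha$ is positive on the interior of $\liea_+$. Thus $\liea_+$ is the set where all positive roots are nonnegative. With $\lien:=\bigoplus_{\alpha>0}\lieg_\alpha$ we have
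\begin{equation}\label{eq:iwasawa}
\lieg=\liek+\liea+\lien ,
\end{equation}
because $\lieg_0\subset\liek+\liea$ and $\xi^*-\xi\in\liek$ for $\xi\in\lien$.

Fix an orthonormal basis $(\xi_j)$ of $\lieg$ which contains a basis of $\liea$. The Casimir operator of a representation of $\lieg$ is $\Omega:=\sum_j\xi_j^*\xi_j$. We recall its basic property.

\begin{lemma}\label{lemma:casimir}
The operator $\Omega$ commutes with every $\eta\in\lieg$.
\end{lemma}

\begin{proof}
Write $[\eta,\xi_j]=\sum_ka_{jk}\xi_k$. Transposing gives $[\eta^*,\xi_k]=\sum_ja_{jk}\xi_j$, and so $[\eta,\xi_k^*]=-\sum_ja_{jk}\xi_j^*$. Hence the two sums in
$[\eta,\Omega]=\sum_k[\eta,\xi_k^*]\xi_k+\sum_j\xi_j^*[\eta,\xi_j]$ cancel.
\end{proof}

\section{Highest weights and convexity}

From now on $Y$ is as in the Convexity Theorem, and $\hat Y\subset V\setminus\{0\}$ is the cone over $Y$. In this section we prove

\begin{theorem}\label{theorem:convex}
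The compact set $A(Y)_+$ is nonempty and convex.
\end{theorem}

A tensor $w\in V^{\otimes n}$ defines a homogeneous real polynomial $f_w(v):=\scal{w}{v^{\otimes n}}$ on $V$. For $n\ge1$ let $H_n$ be the set of those $\lambda\in\liea$ for which there is a $w\in V^{\otimes n}$ with
\begin{equation}\label{eq:highest}
f_w|_{\hat Y}\ne0\qquad\text{and}\qquad \xi w=n\scal{\lambda}{\xi}w\quad\text{for all }\xi\in\liea+\lien .
\end{equation}
Since $\lien\perp\liea$, the second condition says that $w$ has weight $n\lambda$ and is killed by $\lien$. We need two facts about these normalized highest weights.

\begin{lemma}\label{lemma:maximum}
We have $H_n\subset A(Y)_+$.
\end{lemma}

\begin{proof}
Let $\lambda$ and $w$ satisfy \eqref{eq:highest}, with $\norm w=1$. For $\alpha>0$ and a unit vector $\xi\in\lieg_\alpha$ we have $\xi w=0$ and $[\xi,\xi^*]\in\lieg_0\cap\liep=\liea$. Therefore
\[
0\le\norm{\xi^*w}^2=\scal{[\xi,\xi^*]w}{w}=n\scal{\lambda}{[\xi,\xi^*]}=n\scal{[\lambda,\xi]}{\xi}=n\,\alpha(\lambda).
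\]
This shows $\lambda\in\liea_+$.

Since $Y$ is compact, $|f_w(v)|/\norm v^n$ attains a positive maximum on $\hat Y$ at some unit vector $v$. For $\xi\in\liea+\lien$ the curve $v_t:=\exp(t\xi^*)v$ stays in $\hat Y$, and
\[
f_w(v_t)=\scal{\exp(t\xi)w}{v^{\otimes n}}=e^{tn\scal\lambda\xi}f_w(v).
\]
So $e^{t\scal\lambda\xi}/\norm{v_t}$ is maximal at $t=0$. Differentiation gives $\scal\lambda\xi=\scal{\xi^*v}{v}=\scal{\mup([v])}{\xi}$. Thus $\mup([v])-\lambda$ is orthogonal to $\liea+\lien$. It lies in $\liep$, so it is also orthogonal to $\liek$, and \eqref{eq:iwasawa} gives $\lambda=\mup([v])$.
\end{proof}

Let $c$ be the sum of the squared operator norms of the $\xi_j$ on $V$. The main step is the following

\begin{proposition}\label{proposition:estimate}
For all $p\in\liea_+$, $y\in Y$ and $n\ge1$ there is a $\lambda\in H_n$ with
\[
\norm{\lambda-p}^2\le\norm{\mup(y)-p}^2+\frac cn .
\]
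\end{proposition}

\begin{proof}
Let $W\subset V^{\otimes n}$ be the span of the tensors $v^{\otimes n}$ with $v\in\hat Y$. It is stable under $G$, hence under $\lieg$. On $W$ we consider the operators $D_j:=\frac1n\xi_j-\scal p{\xi_j}\operatorname{id}$ and the symmetric operator
\[
T:=\sum_jD_j^*D_j=\frac1{n^2}\,\Omega-\frac2n\,p+\norm p^2\operatorname{id}.
\]
Let $\tau$ be the smallest eigenvalue of $T$ and $E$ its eigenspace.

We first bound $\tau$ from above. Write $y=[v]$ with $\norm v=1$. By \eqref{eq:gradient} we have $\xi_jv=\scal{\mup(y)}{\xi_j}v+u_j$ with $u_j\perp v$, and $\sum_j\norm{u_j}^2\le c$. The $n+1$ terms on the right side of
\[
D_jv^{\otimes n}=\scal{\mup(y)-p}{\xi_j}\,v^{\otimes n}+\frac1n\sum_{k=1}^nv^{\otimes(k-1)}\otimes u_j\otimes v^{\otimes(n-k)}
\]
are mutually orthogonal. Consequently
\[
\tau\le\sum_j\norm{D_jv^{\otimes n}}^2=\norm{\mup(y)-p}^2+\frac1n\sum_j\norm{u_j}^2\le\norm{\mup(y)-p}^2+\frac cn .
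\]

Next we show that $E$ is stable under $\liea+\lien$. By Lemma~\ref{lemma:casimir} we have $[T,\xi]=-\frac2n[p,\xi]$ for $\xi\in\lieg$. So $\liea$ preserves $E$, and for $w\in E$ and $\xi\in\lieg_\alpha$ with $\alpha>0$ we get
\[
T\xi w=\Bigl(\tau-\frac2n\,\alpha(p)\Bigr)\xi w .
\]
If $\alpha(p)=0$, this says $\xi w\in E$. Otherwise $\alpha(p)>0$, and the minimality of $\tau$ forces $\xi w=0$.

Among the weights of $\liea$ in $E$ choose one, say $n\lambda$, whose inner product with a fixed interior point of $\liea_+$ is largest. Let $w\in E$ be a unit vector of this weight. Since $\lien$ preserves $E$ and raises weights, $\lien w=0$. Since $0\ne w\in W$, the vector $w$ is not orthogonal to all $v^{\otimes n}$ with $v\in\hat Y$. Hence \eqref{eq:highest} holds and $\lambda\in H_n$. Finally, keeping only the basis vectors which lie in $\liea$, we obtain
\[
\tau=\sum_j\norm{D_jw}^2\ge\sum_{\xi_j\in\liea}\scal{\lambda-p}{\xi_j}^2=\norm{\lambda-p}^2 .\qedhere
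\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:convex}]
By the lemma and the proposition, $A(Y)_+\ne\emptyset$.

For a real polynomial $f$ on $V$ put $N(f):=\{[v]:f|_{\CC v}=0\}$. This set is real Zariski closed, since in a standard affine chart $z\mapsto[1:z]$ it is the common zero set of the real polynomials $z\mapsto f(s,sz)$, $s\in\CC$. The real polynomials on a line $\CC v$ form an integral domain, so $N(fg)=N(f)\cup N(g)$. The irreducibility assumption therefore implies that $fg$ vanishes identically on $\hat Y$ only if $f$ or $g$ does.

Let $p,p'\in A(Y)_+$ and $n\ge1$. We apply Proposition~\ref{proposition:estimate} to points of $Y$ lying over $p$ and $p'$. This gives $\lambda,\lambda'\in H_n$ within distance $\sqrt{c/n}$ of $p$ and $p'$, respectively. Let $w,w'$ be corresponding tensors as in \eqref{eq:highest}. Then $w\otimes w'\in V^{\otimes2n}$ has weight $n(\lambda+\lambda')$ and is killed by $\lien$, and $f_{w\otimes w'}=f_wf_{w'}$ does not vanish identically on $\hat Y$. Thus
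\[
\tfrac12(\lambda+\lambda')\in H_{2n}\subset A(Y)_+
\]
by Lemma~\ref{lemma:maximum}. Letting $n\to\infty$ we get $\frac12(p+p')\in A(Y)_+$. A closed set which contains the midpoint of any two of its points is convex.
\end{proof}

\section{Nearest points and polytopes}

By Theorem~\ref{theorem:convex} every $p\in\liea$ has a unique nearest point $\pi(p)$ in $A(Y)_+$, and the map $\pi$ is continuous. We view the weights of $\liea$ in $V$ as points of $\liea$. Let $\mathcal L$ be the finite set of affine subspaces spanned by nonempty sets of these weights. For $L\in\mathcal L$ let $\pi_L\colon\liea\to L$ be the orthogonal projection.

\begin{lemma}\label{lemma:nearest}
For every $p\in\liea_+$ there is an $L\in\mathcal L$ with $\pi(p)=\pi_L(p)$.
\end{lemma}

\begin{proof}
Put $q:=\pi(p)$ and $\xi:=q-p$, and choose a unit vector $v\in\hat Y$ with $\mup([v])=q$. Lemma~\ref{lemma:maximum} and Proposition~\ref{proposition:estimate} give $\norm{q-p}^2\le\norm{\mup(y)-p}^2+c/n$ for all $y\in Y$ and all $n$. So $[v]$ minimizes $\norm{\mup-p}^2$ on the whole of $Y$. With $v_t:=\exp(t\xi)v$ it follows that
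\[
0=\frac{d}{dt}\Big|_{t=0}\frac12\norm{\mup([v_t])-p}^2
=\frac{d}{dt}\Big|_{t=0}\frac{\scal{\xi v_t}{v_t}}{\norm{v_t}^2}
=2\bigl(\norm{\xi v}^2-\scal{\xi v}{v}^2\bigr).
\]
Hence $v$ is an eigenvector of $\xi$. Write $v=\sum_\chi v_\chi$ as a sum of nonzero weight vectors with distinct weights, and let $L$ be the affine span of these weights. Then $\scal\chi\xi$ is the same for all of them, so $q-p$ is perpendicular to $L$. Since $q\in\liea$, formula \eqref{eq:gradient} gives $q=\sum_\chi\norm{v_\chi}^2\chi\in L$. Thus $q=\pi_L(p)$.
\end{proof}

\begin{proof}[Proof of the Convexity Theorem]
We may assume $\liea\neq0$. Let $P$ be the intersection of $\liea_+$ with a cube centered at $0$ which contains $A(Y)_+$. This is a polytope with nonempty interior, and $\pi(P)=A(Y)_+$.

For each pair $L\ne L'$ in $\mathcal L$ choose an affine hyperplane containing the set where the distinct affine maps $\pi_L$ and $\pi_{L'}$ agree. Removing these hyperplanes from the interior of $P$ leaves finitely many open convex cells, whose closures are polytopes covering $P$. Let $C$ be such a cell. The finitely many sets $\{p\in C:\pi(p)=\pi_L(p)\}$ are closed in $C$ and pairwise disjoint, and they cover $C$ by Lemma~\ref{lemma:nearest}. As $C$ is connected, $\pi$ agrees with a single $\pi_L$ on $C$, hence on $\overline C$. So $\pi(\overline C)$ is a polytope.

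Thus $A(Y)_+=\pi(P)$ is a finite union of polytopes. Being convex, it is the convex hull of their vertices.
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose that $G\cdot x$ lies in the union of two real algebraic subsets of $\PP(V)$. Their preimages under $g\mapsto g\cdot x$ are closed analytic subsets covering the connected analytic manifold $G$. One of them has an interior point and is therefore all of $G$. Hence $\overline{G\cdot x}$ has irreducible real Zariski closure, and the Convexity Theorem applies.
\end{proof}

\end{document}
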